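\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the $L\log L$ estimate for the Stokes system with a drift in $L_\infty(BMO^{-1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Burczak--Seregin $L\log L$ estimate for the velocity gradient. It needs no pressure decomposition, iteration lemma or Hardy space, and it lowers the power of the norm of the drift from five to two.
\end{abstract}

\section{Introduction}

This note concerns a velocity $v$ and a pressure $q$ that solve
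\begin{equation}\label{sys}
\partial_t v+b\cdot\nabla v-\Delta v+\nabla q=0,\qquad \dv v=0
\end{equation}
in three space dimensions. The drift $b$ is solenoidal and belongs to $L_\infty(BMO^{-1})$, that is, $b_i=d_{ij,j}$ for a skew-symmetric matrix $d\in L_\infty(BMO)$. For a matrix $G$, put $(DG)_{ij}=d_{jl}G_{il}$. The drift term is understood as $-\dv(D\nabla v)$, so the first equation in \eqref{sys} reads
\begin{equation}\label{flux}
\partial_t v=\dv F,\qquad F=\nabla v+D\nabla v-qI.
\end{equation}
Since $DG:G=0$ for every $G$ and $I:\nabla v=\dv v=0$, the flux $F$ satisfies
\begin{equation}\label{key}
F:\nabla v=|\nabla v|^2,\qquad\text{and hence}\qquad|\nabla v|\le|F|.
\end{equation}

Burczak \& Seregin \cite{BS} proved that $|\nabla v|^2$ is locally in $L\log L$ for every weak solution of \eqref{sys}. We know of no other proof of their theorem. They obtain the local energy identity from a div-curl estimate and the duality between the Hardy space and $BMO$. Next, following Seregin \cite{Ser}, they prove a reverse H\"older inequality. This is the longest part: the pressure is split into a harmonic function and the solution of an elliptic problem, the resulting Caccioppoli inequality is used twice, and a remaining term is removed by iteration over radii. They conclude with a local form of Stein's $L\log L$ lemma \cite{St69}, whose proof they credit to Haj\l asz.

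For equations and systems with such drifts but without pressure, see Seregin, Silvestre, \v{S}ver\'ak \& Zlato\v{s} \cite{SSSZ} and Zhang \cite{Zh}. Hounkpe \cite{Ho} proved the local energy identity in the scalar case, also through the Hardy space. Higher integrability for the Navier--Stokes equations under other scale-invariant bounds is studied by Choe \& Yang \cite{CY} and Barker \cite{Ba}.

Our observation is that the pressure needs no separate treatment. The last step of the argument allows $q$ to enter the reverse H\"older inequality with any exponent below $2$, so $q$ may stay inside $F$. A single energy estimate, with a fixed cut-off function, then gives
\begin{equation}\label{core}
\|\nabla v\|_{L_2(Q(1))}\le c\,\|F\|_{L_{10/7}(Q(2))}
\end{equation}
on parabolic cylinders of radii $1$ and $2$, with an absolute constant $c$. The reverse H\"older inequality follows from \eqref{core} in one line. The energy identity itself follows from mollification and the Cauchy--Schwarz inequality.

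The devices we use have well-known sources. Controlling a weighted mean of the solution through the equation goes back to Giaquinta \& Struwe \cite{GS}. For the resulting parabolic Poincar\'e inequalities, see Diening, Lee \& Ok \cite{DLO}, and also Kim \& Kinnunen \cite{KK}, who apply them to reverse H\"older inequalities for parabolic systems. Our mollification argument adapts the commutator estimates of DiPerna \& Lions \cite{DL} and Constantin, E \& Titi \cite{CET}. The final step is Stein's argument, as in \cite{BS} and, earlier, in M\"uller's theorem on non-negative Jacobians \cite{Mu}. All three arguments are written out below.

\section{Main Results}

We follow the notation of \cite{BS}. Thus $Q_{T_1,T_2}=\Omega\times\,]T_1,T_2[$ with $\Omega\subset\mathbb R^3$ open, and $Q(z_0,r)=B(x_0,r)\times\,]t_0-r^2,t_0[$ for $z_0=(x_0,t_0)$. The centre of a ball or cylinder is omitted when it is the origin. The means of $f$ over $B(x_0,r)$, over $Q(z_0,r)$ and over a set $K$ are $[f]_{x_0,r}$, $(f)_{z_0,r}$ and $(f)_K$. The size of the drift is measured by
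$$
\Gamma(z_0,r)=\|d\|_{L_\infty(t_0-r^2,t_0;\,BMO(B(x_0,r)))},
$$
where the seminorm of $BMO(B)$ is the supremum of the mean oscillations over balls contained in $B$. The letter $c$ stands for absolute constants.

Besides the inequalities of H\"older and Poincar\'e and Lebesgue's differentiation theorem, we use three classical facts.
\begin{itemize}
\item[(A)] \emph{The John--Nirenberg inequality} \cite{JN} (see \cite{Jo} for $BMO$ on a ball). For a ball $B$ and $1\le s<\infty$,
$$
\big(|h-(h)_B|^s\big)_B^{1/s}\le c(s)\|h\|_{BMO(B)}.
$$
\item[(B)] \emph{The Sobolev inequality in parabolic form.} If $u$ vanishes near the lateral boundary of $Q(2)$, then
$$
\|u\|^2_{L_{10/3}(Q(2))}\le cE(u),\qquad E(u)=\esssup_{-4<t<0}\int\limits_{B(2)}|u|^2dx+\int\limits_{Q(2)}|\nabla u|^2dz.
$$
This is $\int|u|^{10/3}dx\le\|u\|_2^{4/3}\|u\|_6^2\le c\|u\|_2^{4/3}\|\nabla u\|_2^2$, integrated in time.
\item[(C)] \emph{The maximal theorem} \cite[\S I.3]{St93}. Let $Mh(z)$ be the supremum of the means of $|h|$ over all parabolic cylinders containing $z$. Then $M$ is bounded on $L_s(\mathbb R^4)$ for $s>1$.
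\end{itemize}

\begin{definition}[Weak solution, as in \cite{BS}]\label{def}
We call $v,q$ a weak solution of \eqref{sys} in $Q_{T_1,T_2}$ if
$$
v\in L_\infty(T_1,T_2;L_2(\Omega)),\qquad v,\nabla v,q\in L_2(Q_{T_1,T_2}),
$$
$\dv v=0$, and \eqref{flux} holds in the sense of distributions.
\end{definition}

\begin{remark}\label{norm}
Two normalisations are available. First, the functions $\rho^{-1}v$, $q$, $d$, evaluated at $(x_0+\rho x,t_0+\rho^2t)$, again solve the system. This change preserves $\Gamma$ and the means of powers of $|\nabla v|$ and $|q|$ over corresponding cylinders.

Second, subtracting from $d$ a skew-symmetric matrix that depends only on $t$ changes neither $\Gamma$ nor $\dv(D\nabla v)$, because $v_{i,lj}$ is symmetric in $l$ and $j$. On $Q(2)$ we may therefore assume that $[d]_{0,2}(t)=0$. Then (A) gives
\begin{equation}\label{d10}
\|d(\cdot,t)\|_{L_{10}(B(2))}\le c\,\Gamma(0,2)\qquad\text{for a.e. }t\in\,]-4,0[,
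\end{equation}
and so $F\in L_2(-4,0;L_{5/3}(B(2)))$.
\end{remark}

We need the local energy identity in the following form. It is proved in the Appendix.

\begin{lemma}\label{energy}
Let $v,q$ be a weak solution in $Q(2)$, with $[d]_{0,2}=0$, and let $\varphi\in C_0^\infty(B(2)\times\,]-4,1[)$. Then, for a.e. $t\in\,]-4,0[$,
\begin{multline}\label{ei}
\int\limits_{B(2)}(\varphi|v|^2)(x,t)\,dx+2\int\limits_{-4}^t\int\limits_{B(2)}\varphi|\nabla v|^2dx\,dt'\\
=\int\limits_{-4}^t\int\limits_{B(2)}\big(|v|^2\partial_t\varphi-2F:v\otimes\nabla\varphi\big)dx\,dt'.
\end{multline}
\end{lemma}

From it we derive a reverse H\"older inequality.

\begin{pro}\label{rh}
Let $v,q$ be a weak solution in $Q_{T_1,T_2}$ and let $Q(z_0,2\rho)\subset Q_{T_1,T_2}$. Put $g=(1+\Gamma)|\nabla v|+|q|$, where $\Gamma\ge\Gamma(z_0,2\rho)$. Then
$$
\frac1{|Q(\rho)|}\int\limits_{Q(z_0,\rho)}|\nabla v|^2dz\le c\,\bigg(\frac1{|Q(2\rho)|}\int\limits_{Q(z_0,2\rho)}g^{5/3}dz\bigg)^{6/5}.
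$$
\end{pro}

The inequality in \cite[Proposition 2.4]{BS} allows lower exponents on the right: any exponent above $6/5$ for $\nabla v$, and $1$ for $q$. We do not reprove that version, since Proposition \ref{rh} suffices for the main theorem.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for every weak solution $v,q$ of \eqref{sys} in $Q_{T_1,T_2}$ and every $Q(z_0,5r)\Subset Q_{T_1,T_2}$,
\begin{multline*}
\int\limits_{Q(z_0,r)}|\nabla v|^2\log\bigg(1+\frac{|\nabla v|^2}{(|\nabla v|^2)_{z_0,r}}\bigg)dz\\
\le c\,\big(1+\Gamma^2(z_0,5r)\big)\int\limits_{Q(z_0,5r)}|\nabla v|^2dz+c\int\limits_{Q(z_0,5r)}|q|^2dz.
\end{multline*}
The left-hand side is taken to be zero if $(|\nabla v|^2)_{z_0,r}=0$.
\end{theorem}

Theorem 2.6 of \cite{BS} is this statement with $\Gamma^5$ in place of $\Gamma^2$. It follows because $1+\Gamma^2\le2(1+\Gamma^5)$.

\section{Proof of Proposition \ref{rh}}

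By Remark \ref{norm}, we may assume that $z_0=0$, $\rho=1$ and $[d]_{0,2}=0$. In this section, $\|\cdot\|_s$ is the norm of $L_s(Q(2))$.

We first subtract a suitable constant from $v$. Fix $\psi\in C_0^\infty(B(2))$ with $\int\psi\,dx=1$. Let $m(t)=\int v(x,t)\psi(x)\,dx$, and let $a$ be the mean of $m$ over $]-4,0[$. By \eqref{flux}, $m'=-\int F\nabla\psi\,dx$, so $|m(t)-a|\le c\|F\|_1$ for a.e. $t$. Put $w=v-a$. The Poincar\'e inequality in $x$ and \eqref{key} give
\begin{equation}\label{poinc}
\|w\|_{10/7}\le\|v-m\|_{10/7}+c\|F\|_1\le c\|\nabla v\|_{10/7}+c\|F\|_1\le c\|F\|_{10/7}.
\end{equation}

Now fix $\eta\in C_0^\infty(B(2)\times\,]-4,1[)$ with $0\le\eta\le1$ and $\eta=1$ on $Q(1)$, and set
$$
\varphi=\eta^4,\qquad u=\eta^2w.
$$
Then $\varphi|w|^2=|u|^2$. These powers of $\eta$ ensure that every error term contains a factor $|u|$. Indeed, $|\partial_t\varphi|+|\nabla\varphi|+|\nabla(\eta^2)|^2\le c\eta^2$, and therefore
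\begin{gather*}
|w|^2|\partial_t\varphi|+2|F||w||\nabla\varphi|\le c\,(|w|+|F|)\,|u|,\\
|\nabla u|^2\le2\varphi|\nabla w|^2+c\,|w||u|.
\end{gather*}
The pair $w,q$ is a weak solution in $Q(2)$ with the same flux $F$, so Lemma \ref{energy} applies to it. Using the last two bounds, and then H\"older's inequality, \eqref{poinc} and (B), we find
$$
E(u)\le c\int\limits_{Q(2)}(|w|+|F|)\,|u|\,dz\le c\|F\|_{10/7}\|u\|_{10/3}\le c\|F\|_{10/7}E(u)^{1/2}.
$$
By Definition \ref{def}, $E(u)$ is finite, so $E(u)\le c\|F\|_{10/7}^2$. Since $\nabla u=\nabla v$ on $Q(1)$, this proves \eqref{core}.

Finally, $\frac7{10}=\frac1{10}+\frac35$, so H\"older's inequality and \eqref{d10} give
$$
\|F\|_{10/7}\le c\,(1+\|d\|_{10})\|\nabla v\|_{5/3}+c\|q\|_{5/3}\le c\|g\|_{5/3}.
$$
Inserting this into \eqref{core} completes the proof. \qed

\section{Proof of Theorem \ref{main}}

By scaling, we may take $z_0=0$ and $r=1$. We may also assume that $\Lambda=(|\nabla v|^2)_{0,1}$ is positive. Define on $\mathbb R^4$
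$$
f=|\nabla v|^2\,\mathbf 1_{Q(1)},\qquad g=\big((1+\Gamma(0,5))|\nabla v|+|q|\big)\mathbf 1_{Q(5)}.
$$

The parabolic cube $K_0=\,]-1,1[^3\,\times\,]-1,0[$ contains $Q(1)$, so $(f)_{K_0}\le\Lambda$. Divide it into $32$ congruent parts by halving the spatial sides and quartering the time interval, and repeat indefinitely. Each of the resulting dyadic cubes has the form
$$
K=\big(x+\,]-\rho,\rho[^3\big)\times\,]t-\rho^2,t[,\qquad|x|\le\sqrt3\,(1-\rho),\quad-1\le t\le0,\quad\rho\le1.
$$
With $z=(x,t)$, we have $K\subset Q(z,2\rho)$ and $Q(z,4\rho)\subset Q(5)$. Proposition \ref{rh} gives $(f)_K\le c_0\big((g^{5/3})_{z,4\rho}\big)^{6/5}$ with an absolute constant $c_0$. Hence
\begin{equation}\label{H}
(f)_K\le H\quad\text{everywhere on }K,\qquad\text{where }H=c_0\big(M(g^{5/3})\big)^{6/5}.
\end{equation}

For $\lambda>\Lambda$, let $K_i$ be the maximal dyadic cubes with $(f)_{K_i}>\lambda$. They are disjoint, and by the differentiation theorem they cover $\{f>\lambda\}$ up to a null set. By \eqref{H}, they lie in $\{H>\lambda\}$. None of them is $K_0$, so each has a parent on which the mean of $f$ is at most $\lambda$. Thus $(f)_{K_i}\le32\lambda$, and
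$$
\frac1\lambda\int\limits_{\{f>\lambda\}}f\,dz\le32\sum_i|K_i|\le32\,|\{H>\lambda\}|.
$$
We integrate over $\lambda\in\,]\Lambda,\infty[$ and apply (C) with $s=6/5$:
$$
\int\limits_{Q(1)}f\log^+\frac f\Lambda\,dz\le32\int\limits_{\mathbb R^4}H\,dz\le c\int\limits_{Q(5)}g^2dz.
$$
Since $\log(1+\sigma)\le1+\log^+\sigma$ for $\sigma\ge0$ and $f\le g^2$, the theorem follows. \qed

\section{Appendix}

It remains to prove Lemma \ref{energy}. Let $\omega_\varepsilon$ be a standard mollifier in $x$, supported in $B(\varepsilon)$, with $0\le\omega_\varepsilon\le c\varepsilon^{-3}$, and write $h^\varepsilon=\omega_\varepsilon*h$. Choose $R<2$ such that $\varphi$ is supported in $\{|x|<R\}$. We work in $U=B(R)\times\,]-4,0[$, with $\varepsilon<(2-R)/2$ tending to zero along a sequence.

By Remark \ref{norm}, $\partial_tv^\varepsilon=\dv F^\varepsilon$ belongs to $L_2(U)$. We may therefore multiply this equation by $2\varphi v^\varepsilon$ and integrate by parts. For a.e. $t$,
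\begin{multline}\label{eie}
\int\limits_{B(R)}(\varphi|v^\varepsilon|^2)(x,t)\,dx+2\int\limits_{-4}^t\int\limits_{B(R)}\varphi\,F^\varepsilon:\nabla v^\varepsilon\,dx\,dt'\\
=\int\limits_{-4}^t\int\limits_{B(R)}\big(|v^\varepsilon|^2\partial_t\varphi-2F^\varepsilon:v^\varepsilon\otimes\nabla\varphi\big)dx\,dt'.
\end{multline}
Applying (B) to $v$ times a spatial cut-off function shows that $v\in L_{10/3}$ away from the lateral boundary of $Q(2)$. Hence $v^\varepsilon\to v$ in $L_{10/3}(U)$. Also $F^\varepsilon\to F$ in $L_{10/7}(U)$, and $v^\varepsilon(\cdot,t)\to v(\cdot,t)$ in $L_2(B(R))$ for a.e. $t$. So the first term and the right-hand side of \eqref{eie} converge to those of \eqref{ei}.

For the remaining term, the skew-symmetry of $d^\varepsilon$ and $\dv v^\varepsilon=0$ give
$$
F^\varepsilon:\nabla v^\varepsilon=|\nabla v^\varepsilon|^2+S_\varepsilon:\nabla v^\varepsilon,\qquad S_\varepsilon=(D\nabla v)^\varepsilon-D^\varepsilon\nabla v^\varepsilon.
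$$
Since $\nabla v^\varepsilon\to\nabla v$ in $L_2(U)$, it is enough to show that $S_\varepsilon\to0$ in $L_2(U)$. Suppressing the time variable, we have
$$
S_\varepsilon(x)=\int\omega_\varepsilon(y)\big(D(x-y)-D^\varepsilon(x)\big)\big(\nabla v(x-y)-\nabla v(x)\big)dy,
$$
because the first bracket has mean zero with respect to $\omega_\varepsilon\,dy$. The mean minimises the quadratic deviation, so (A) yields
$$
\int\omega_\varepsilon(y)|d(x-y)-d^\varepsilon(x)|^2dy\le\frac c{\varepsilon^3}\int\limits_{B(x,\varepsilon)}|d-[d]_{x,\varepsilon}|^2dy\le c\,\Gamma^2(0,2).
$$
By the Cauchy--Schwarz inequality in $y$,
$$
\int\limits_U|S_\varepsilon|^2dz\le c\,\Gamma^2(0,2)\sup_{|y|<\varepsilon}\int\limits_U|\nabla v(x-y,t)-\nabla v(x,t)|^2dz.
$$
The right-hand side tends to zero, since translations are continuous in $L_2$. This proves \eqref{ei}. \qed

\end{document}
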